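\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\RE}{\textsf{RE}\xspace}
\newcommand{\RC}{\textsf{RC}\xspace}
\newcommand{\RQ}{\textsf{RQ}\xspace}
\newcommand{\Paragraph}[1]{\paragraph{\sffamily\textbf{#1.}}}

\title{Range Counting Coresets for Uncertain Data by Direct Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit coresets for axis-aligned range queries on uncertain points, each of which has $k$ possible locations in $\R^d$. Abdullah, Daruki, and Phillips showed that $O((k^{3d+1/2}/\eps)\log^{6d-1/2}(k/\eps))$ of the points suffice to estimate what fraction lie in a rectangle with at least a given probability. We give a short proof of the stronger bound $O((k^{2d}/\eps)\log^{4d}(k/\eps))$. It places the queries on a grid and rounds one constant vector, using only counting and linear algebra. A second rounding lemma, also proved here, recovers the rest of their discrepancy-based size bounds. For expected counts it removes the dependence on $k$.
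\end{abstract}

\noindent\textbf{Keywords:} uncertain data, coresets, discrepancy, rounding

\section{Introduction}

A \emph{coreset} is a small part of a data set that can stand in for the whole on a prescribed family of queries. For counting queries the classical example is the \emph{$\eps$-sample}~\cite{VC71}, a subset that contains each range's share of the data up to an additive $\eps$. Random sampling needs about $1/\eps^2$ points for this. For axis-aligned rectangles, discrepancy theory lowers the size to $1/\eps$ times a power of $\log(1/\eps)$~\cite{Bec81,Mat99,Phi08}. The usual construction finds a balanced two-coloring, keeps one color, and repeats~\cite{CM96}.

\Paragraph{Uncertain points}
When an object has been measured several times, it is natural to keep all the readings and treat its position as a random one of them. A coreset must then keep or discard the readings of an object together, so an ordinary $\eps$-sample of the readings will not do. Abdullah, Daruki, and Phillips~\cite{ADP13} introduced range counting coresets in this model and proved that size nearly linear in $1/\eps$ is still possible. Coresets for the extent of uncertain points were developed later by Huang, Li, Phillips, and Wang~\cite{HLPW16}. We know of no later proof of the bounds in~\cite{ADP13}.

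\subsection{Problem Statement}

Let $P$ be a set of $n$ uncertain points. Each $p\in P$ has $k$ \emph{locations} in $\R^d$ and independently takes each with probability $1/k$. This is the model in which the discrepancy-based bounds of~\cite{ADP13} are proved. Locations are labeled, so they may coincide, and $|p\cap r|$ counts those of $p$ in a range $r$. Only the set of locations inside a range matters, so the sides of a rectangle may be open, closed, or at infinity. A coreset is a nonempty unweighted subset $T\subseteq P$, and there are three kinds of query.
\begin{itemize}
\item \emph{Range expectation} (\RE). The \emph{score} of a range $r$ is the function $f(p)=|p\cap r|/k$. Its average over $P$ is the expected fraction of the points in $r$.
\item \emph{Range counting} (\RC). The \emph{score} of a range $r$ and a threshold $t\in[k]$ is $f(p)=\mathbf 1[\,|p\cap r|\ge t\,]$. With $t=\lceil\tau k\rceil$, its average is the fraction of the points that lie in $r$ with probability at least $\tau\in(0,1]$. The case $\tau=0$ is trivial.
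\item \emph{Range quantile} (\RQ). The query asks for $F_{P,r}(\tau)$, the probability that the fraction of $P$ falling in $r$ is at most $\tau$. We return to it in Section~\ref{sec:RQ}.
\end{itemize}
We call $T$ an \emph{$\eps$-\RE coreset} or an \emph{$\eps$-\RC coreset} for a family of ranges if, for every score $f$ of that kind,
\[
\Big|\frac1{|T|}\sum_{p\in T}f(p)-\frac1n\sum_{p\in P}f(p)\Big|\le\eps .
\]
Throughout, $0<\eps\le 1/2$, and constants in $O(\cdot)$ depend only on the dimension.

\Paragraph{Simple example}
Take $d=1$, $p=\{1,4,6\}$, and $t=2$. The intervals $[a,b]$ that count $p$ are those with $a\le1$ and $b\ge4$, and those with $1<a\le4$ and $b\ge6$. These are two disjoint boxes in the $(a,b)$-plane. The only geometric fact behind our \RC bounds is that each point is always counted on a few disjoint boxes of queries.

\subsection{Our Results}

The table lists coreset sizes, each with a factor $1/\eps$ and the $O(\cdot)$ left out. The last row includes $d=1$.
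\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Queries & Bound in \cite{ADP13} & Bound here & \\
\hline
\RC, rectangles in $\R^d$ & $k^{3d+1/2}\log^{6d-1/2}(k/\eps)$ & $k^{2d}\log^{4d}(k/\eps)$ & Theorem~\ref{thm:main}\\
 & & $k^{d}\log^{3d-1/2}(k/\eps)$ & Theorem~\ref{thm:sharp}\\
\RC, intervals & $k^2\log^4(k/\eps)$ & $k^2\log^4(k/\eps)$ & Theorem~\ref{thm:main}\\
\RC, one-sided intervals & $\sqrt k\log(k/\eps)$ & $\sqrt k\log(k/\eps)$ & Theorem~\ref{thm:sharp}\\
\RE, rectangles in $\R^d$ & $\sqrt k\log^{(3d-1)/2}(k/\eps)$ & $\log^{(3d-1)/2}(1/\eps)$ & Theorem~\ref{thm:RE}\\
\hline
\end{tabular}
\end{center}

The main result is Theorem~\ref{thm:main}, and its whole proof is Lemmas~\ref{lem:grid}, \ref{lem:BF}, and~\ref{lem:columns} followed by one paragraph. The proof in~\cite{ADP13} doubles the coordinates, applies a decomposition of Kaplan \emph{et al.}~\cite{KRSV07}, and lifts again to $\R^{4d}$. It then passes to permutations following Bohus~\cite{Boh90}, colors them by a theorem of Spencer, Srinivasan, and Tetali~\cite{SST01}, and iterates by merge-reduce~\cite{CM96}. We keep the doubling and their idea of representing a point by disjoint boxes of queries, and we need none of the other steps. The rounding argument of Beck and Fiala~\cite{BF81} only asks how many sets contain each point, so a point that owns several boxes causes no difficulty. A grid removes $n$ from the bounds at the start, so there is nothing to iterate. Applying~\cite{BF81} to dyadic boxes is Beck's method for ordinary points~\cite{Bec81}, which Phillips~\cite{Phi08} used for $\eps$-samples.

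Theorems~\ref{thm:RE} and~\ref{thm:sharp} use the same grid with a second rounding lemma, which adapts the permutation bound of~\cite{SST01} and is proved in Appendix~\ref{app:chains}. Theorem~\ref{thm:RE} answers, for \RE coresets, the question in~\cite{ADP13} of whether $k$ can be eliminated without random sampling. We assume no result from discrepancy theory. We do not revisit the random sampling bounds of~\cite{ADP13}.

\section{Discrepancy and Grids}\label{sec:tools}

We work with \emph{orthants} $\{x: x\le a\}$ in $\R^D$, where the inequality is coordinatewise. Rectangles will be reduced to $D=d$ for \RE and to $D=2d$ for \RC. Put $\kappa=1$ for \RE and $\kappa=k$ for \RC. Scores make sense for any set of locations in place of $r$. They are nondecreasing in that set, and adding one location raises $\sum_{p\in P}f(p)$ by at most $\kappa/k$.

Let $M$ be the least power of two with $M\ge\kappa/\eps$, and let $L=1+\log_2M=O(\log(\kappa/\eps))$. On each axis, sort the $nk$ locations, breaking ties arbitrarily, and cut the list into $M$ consecutive buckets of size at most $\lceil nk/M\rceil$. The bucket numbers give each location a \emph{position} in $[M]^D$. For $u\in\{0,\dots,M\}^D$, the \emph{grid orthant} $O_u$ is the set of locations with position at most $u$. It is empty if $u$ has a zero coordinate.

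A \emph{dyadic interval} of $[M]$ has the form $\{i2^j+1,\dots,(i+1)2^j\}$, and a \emph{dyadic box} is a product of dyadic intervals. There are fewer than $2M$ dyadic intervals, and each element of $[M]$ is in $L$ of them. Any interval of $[M]$ is a disjoint union of at most $2L$ dyadic ones, since at most two of its maximal dyadic subintervals have any given length.

\Paragraph{From rounding to coresets}
For $\theta\in[0,1]$ and $T\subseteq P$, the \emph{error} of $T$ on a function $f$ is $|\sum_{p\in T}f(p)-\theta\sum_{p\in P}f(p)|$. The error on a sum of functions is at most the sum of the errors.

\begin{lemma}\label{lem:grid}
Let $\Delta\ge1$. Suppose that for each $\theta\in[0,1]$ some $T\subseteq P$ has error at most $\Delta$ on all scores of grid orthants. Then $P$ has a $(2D+1)\eps$-coreset for orthants of size at most $4\Delta/\eps$.
\end{lemma}
\begin{proof}
Let $m=3\Delta/\eps$. If $n\le m$, take $P$ itself. Otherwise take the set $T$ for $\theta=m/n$. The grid orthant of all locations has score $1$, so $\big||T|-m\big|\le\Delta$, and hence $2\Delta/\eps\le|T|\le4\Delta/\eps$. If a score $f$ of a grid orthant has average $a\in[0,1]$ over $P$, then
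\[
\Big|\sum_{p\in T}f(p)-a|T|\Big|\le\Big|\sum_{p\in T}f(p)-am\Big|+a\big|m-|T|\big|\le2\Delta\le\eps|T| .
\]
So the averages over $T$ and $P$ agree within $\eps$ on grid orthants.

Any orthant $O$ is defined by a prefix of each sorted list. Thus $O_{u-\mathbf 1}\subseteq O\subseteq O_u$ as sets of locations, for some $u\in[M]^D$. These two grid orthants differ by at most $D$ buckets, so their average scores over $P$ differ by at most
\[
\frac1n\cdot\frac{\kappa}{k}\cdot D\Big\lceil\frac{nk}M\Big\rceil\le D\Big(\frac\kappa M+\frac1n\Big)\le2D\eps .
\]
By monotonicity, over either $T$ or $P$ the average score of $O$ lies between those of $O_{u-\mathbf 1}$ and $O_u$. The lemma follows.
\end{proof}

The factor $2D+1$ disappears on rescaling $\eps$, and we omit it from now on.

\Paragraph{Two ways to round}
We obtain $T$ by rounding the constant vector $x=(\theta,\dots,\theta)\in[0,1]^P$ to an indicator vector. Call a coordinate \emph{free} if it is neither $0$ nor $1$. Given fewer linear forms than free coordinates, there is a nonzero direction, supported on the free coordinates, along which all the forms are constant. A \emph{move} follows this direction until another coordinate reaches $0$ or $1$.

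\begin{lemma}[Beck and Fiala~\cite{BF81}]\label{lem:BF}
Consider a family of subsets of $P$ in which each point belongs to at most $s\ge1$ sets. For every $\theta\in[0,1]$, some $T\subseteq P$ has error at most $s$ on the indicator of each set.
\end{lemma}
\begin{proof}
Call a set \emph{large} while it has more than $s$ free elements. If $v\ge1$ coordinates are free, they account for at most $sv$ memberships, so fewer than $v$ sets are large. Make a move that preserves the sum of $x$ over each large set, and repeat until no coordinate is free. The sum over a set is unchanged as long as the set is large. After that, at most $s$ of its terms change, each by less than $1$.
\end{proof}

The second lemma is not used for Theorem~\ref{thm:main}. A \emph{chain} is a sequence of functions $0\le f_1\le\dots\le f_q\le1$ on $P$. The $f_i$ are its \emph{members} and $f_q$ is its \emph{top}.

\begin{lemma}[proved in Appendix~\ref{app:chains}]\label{lem:chains}
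Consider a family of chains with at most $N\ge2$ members in all, whose tops sum to at most $\Lambda\ge1$ at each point. For every $\theta\in[0,1]$, some $T\subseteq P$ has error $O(\sqrt\Lambda\log N)$ on each member.
\end{lemma}

\section{\RE Coresets}

As in Bohus~\cite{Boh90}, we split all axes but one dyadically and sweep along the last. The new point is that the locations of $p$ have total probability $1$, so they cost no more than one ordinary point.

\begin{theorem}\label{thm:RE}
For every $d\ge1$, $P$ has an $\eps$-\RE coreset for axis-aligned rectangles in $\R^d$ of size $O((1/\eps)\log^{(3d-1)/2}(1/\eps))$.
\end{theorem}
\begin{proof}
By inclusion-exclusion, the \RE score of a rectangle is a signed sum of $2^d$ orthant scores. So it suffices to treat orthants, with $D=d$ and $L=O(\log(1/\eps))$.

For a dyadic box $B\subseteq[M]^{d-1}$ and $z\in[M]$, let $f_{B,z}(p)$ be the fraction of the locations of $p$ with position in $B\times[z]$. (For $d=1$ there is one trivial box $B$.) Each $B$ gives a chain as $z$ increases. Each location is counted by $L^{d-1}$ boxes, so the tops sum to $\Lambda=L^{d-1}$. There are at most $(2M)^d$ members, so Lemma~\ref{lem:chains} gives error $O(L^{(d-1)/2}\cdot L)$ on each. The score of a grid orthant is a sum of at most $(2L)^{d-1}$ members. Now apply Lemma~\ref{lem:grid} with $\Delta=O(L^{(3d-1)/2})$.
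\end{proof}

\section{\RC Coresets}

Threshold scores do not obey inclusion-exclusion, so we double the coordinates as in~\cite{ADP13}. A location $x\in\R^d$ is in $\prod_i[a_i,b_i]$ exactly when $(x,-x)\le(b,-a)$. Rectangles in $\R^d$ thus become orthants in $\R^{2d}$. In this section $M\ge k$ and $L=O(\log(k/\eps))$.

\subsection{\RC Coresets for Rectangles in $\R^d$}

For a point $p$ and a threshold $t\in[k]$, the grid queries that count $p$ form the set
\[
U_{p,t}=\{u\in[M]^D:\ |p\cap O_u|\ge t\}.
\]
A \emph{column} is a set $B\times\{z,\dots,M\}$, where $B$ is a dyadic box of $[M]^{D-1}$ and $z\in[M]$.

\begin{lemma}\label{lem:columns}
$U_{p,t}$ is a disjoint union of at most $K=(2(k+1)L)^{D-1}$ columns.
\end{lemma}
\begin{proof}
On each of the first $D-1$ axes, cut $[M]$ just before the position of each location of $p$. Split each of the at most $k+1$ resulting intervals into at most $2L$ dyadic intervals. The products of these partition $[M]^{D-1}$ into at most $K$ dyadic boxes $B$. On $B\times[M]$, the count $|p\cap O_u|$ depends only on $u_D$ and is nondecreasing in it. So $U_{p,t}$ meets $B\times[M]$ in a column or not at all.
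\end{proof}

\begin{theorem}\label{thm:main}
For every $d\ge1$, $P$ has an $\eps$-\RC coreset for axis-aligned rectangles in $\R^d$ of size $O((k^{2d}/\eps)\log^{4d}(k/\eps))$.
\end{theorem}
\begin{proof}
Take $D=2d$. Splitting each column along the last axis, write each $U_{p,t}$ as a disjoint union of at most $2LK$ dyadic boxes of $[M]^D$, called its \emph{parts}. For a dyadic box $C$ and $t\in[k]$, let
\[
S_{C,t}=\{p\in P:\ C\text{ is a part of }U_{p,t}\}.
\]
Each point belongs to at most $2kLK$ of these sets, so Lemma~\ref{lem:BF} gives error at most $2kLK$ on each. The points counted by the query $(O_u,t)$ are the disjoint union of the sets $S_{C,t}$ over the $L^D$ dyadic boxes $C$ containing $u$. Now apply Lemma~\ref{lem:grid} with $\Delta=2kLK\cdot L^D=O(k^DL^{2D})$.
\end{proof}

Since $2d\le3d+\frac12$ and $4d\le6d-\frac12$, this implies the rectangle bound of~\cite[Section~4.2]{ADP13} for all $d$, $k$, and $\eps$. At $d=1$ it is exactly their bound for two-sided intervals, which they prove by a separate lifting to $\R^3$. The construction is deterministic and consists of sorting and at most $n$ Gaussian eliminations.

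\subsection{\RC Coresets for Orthants}

If we leave the columns whole, Lemma~\ref{lem:chains} applies and gives a smaller coreset.

\begin{theorem}\label{thm:sharp}
$P$ has an $\eps$-\RC coreset for orthants in $\R^D$ of size $O((k^{D/2}/\eps)\log^{(3D-1)/2}(k/\eps))$. In particular, the size is $O((\sqrt k/\eps)\log(k/\eps))$ for one-sided intervals and $O((k^d/\eps)\log^{3d-1/2}(k/\eps))$ for rectangles in $\R^d$.
\end{theorem}
\begin{proof}
Let $f_{B,t,z}(p)=1$ if one of the columns of $U_{p,t}$ is $B\times\{z',\dots,M\}$ with $z'\le z$, and let it be $0$ otherwise. Each pair $(B,t)$ gives a chain as $z$ increases. The tops sum to at most $\Lambda=kK$, and there are at most $k(2M)^D$ members. So Lemma~\ref{lem:chains} gives error $O(\sqrt{kK}\,L)$ on each. For $u=(u',z)$, the score of $(O_u,t)$ is the sum of $f_{B,t,z}$ over the $L^{D-1}$ dyadic boxes $B$ containing $u'$. Apply Lemma~\ref{lem:grid} with $\Delta=O(\sqrt{kK}\,L^D)=O(k^{D/2}L^{(3D-1)/2})$. The special cases are $D=1$ and $D=2d$.
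\end{proof}

\section{\RQ Coresets}\label{sec:RQ}

Abdullah, Daruki, and Phillips deduce their \RQ bounds from \RE coresets by Hoeffding's inequality. They ask that $F_{P,r}(\tau)$ be within $\eps'$ of $F_{T,r}(\gamma)$ for some $\gamma$ within $\alpha$ of $\tau$. For this deduction to hold, the jumps of $F_{T,r}$ must be regarded as filled in by vertical segments. Indeed, suppose one point is in $r$ with probability $1/2$ and no other point meets $r$. Omitting that point gives a $(1/n)$-\RE coreset $T$, yet $F_{P,r}(0)=1/2$ and $F_{T,r}$ takes only the values $0$ and $1$. With the jumps filled in, their statement is the following, with the same $\alpha$.

\begin{theorem}
Let $T$ be an $\eps$-\RE coreset, let $0<\eps'<1$, and let $\alpha\ge\eps+\sqrt{\ln(2/\eps')/(2|T|)}$. For every range $r$ in the family and every $\tau$,
\[
F_{T,r}(\tau-\alpha)-\eps'\le F_{P,r}(\tau)\le F_{T,r}(\tau+\alpha)+\eps' .
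\]
\end{theorem}
\begin{proof}
Draw the points of $P$ once, and let $X$ and $Y$ be the fractions of $P$ and of $T$ that fall in $r$. Then $|\E[Y-X]|\le\eps$. Also, $Y-X$ is a linear combination of independent indicators, with coefficients $1/|T|-1/n$ on $T$ and $-1/n$ elsewhere. The squares of the coefficients sum to $1/|T|-1/n$. Hoeffding's inequality gives $\Pr[|Y-X|>\alpha]\le2e^{-2(\alpha-\eps)^2|T|}\le\eps'$, which implies both bounds.
\end{proof}

So Theorem~\ref{thm:RE} also gives \RQ coresets whose size does not depend on $k$.

\section{Conclusion and Open Questions}

Once the queries lie on a grid, each size bound above comes from counting how many dyadic constraints involve one uncertain point. We have not optimized the logarithms; for ordinary points, sharper discrepancy bounds are known~\cite{Nik17}. What is the right power of $k$ for \RC coresets of size nearly linear in $1/\eps$? Does the \RC bound of Theorem~\ref{thm:main} hold unchanged when the locations have unequal probabilities?

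\appendix
\section{Rounding Along Chains}\label{app:chains}

We prove Lemma~\ref{lem:chains} by the partial coloring method of Beck~\cite{Bec81a} and Spencer~\cite{Spe85}, with the multiscale tolerances used for permutations in~\cite{SST01} (see also~\cite{Mat99}). Monotone matrices were related to permutations in~\cite{EPR11}, and scaling each coordinate by its distance to $\{0,1\}$ appears in~\cite{Rot14,BN16}. The proof finds each step by the pigeonhole principle, and we claim no efficient algorithm for it.

\begin{lemma}\label{lem:partial}
Assume the hypotheses of Lemma~\ref{lem:chains}, and let $x\in[0,1]^P$ have $v\ge1$ free coordinates. There is a vector $y$, supported on these coordinates, such that $x+y\in[0,1]^P$ has at most $7v/8$ free coordinates and $|\langle f,y\rangle|=O(\sqrt\Lambda)$ for every member $f$.
\end{lemma}
\begin{proof}
Restrict all functions to the free coordinates. Let $S$ be the least power of two greater than $8c\Lambda$, where
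\[
c=\sum_{h\in\Z}\Big(3(1+|h|)2^{-|h|/3}+2(2/e)^{|h|}\Big)<\infty .
\]

\emph{Cutting the chains.} Interpolate a chain $0\le f_1\le\dots\le f_q$ linearly, starting from $0$. This gives a coordinatewise nondecreasing path $g(s)$ through its members, with $\|g(s)\|_1=s$ for $0\le s\le\|f_q\|_1$. A \emph{piece} is an increment $w=g((i+1)2^j)-g(i2^j)$, for integers $i,j\ge0$ with $(i+1)2^j\le\|f_q\|_1$. Its \emph{level} is the integer $h=h(w)$ with $2^j=2^hS$. We use three facts.
\begin{itemize}
\item[(a)] A piece has entries in $[0,1]$, so $\|w\|_2^2\le\|w\|_1=2^hS$.
\item[(b)] The tops have total $\ell_1$-norm at most $\Lambda v$, so all chains together have at most $2^{-h}\Lambda v/S$ pieces of level $h$.
\item[(c)] By the binary expansion of $\lfloor\|f\|_1\rfloor$, each member $f$ is a sum of pieces of distinct levels and a remainder of $\ell_1$-norm less than $1$.
\end{itemize}

\emph{Many colorings look alike.} Put $\rho_p=\min(x_p,1-x_p)$, and draw $\chi\in\{-1,+1\}^v$ uniformly. For a piece $w$ of level $h$, let
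\[
X_w=\frac{2^{|h|/6}}{\sqrt S}\sum_p\chi_p\,\rho_p\,w(p),
\]
and let $Z_w$ be $X_w$ rounded toward zero. Then $|Z_w|\le\min(|X_w|,X_w^4)$. By (a), $\E X_w^2\le2^{h+|h|/3}$. For $h\ge0$ use $\E|X_w|\le(\E X_w^2)^{1/2}$, and for $h<0$ use $\E X_w^4\le3(\E X_w^2)^2$, which holds for any sum with independent random signs. In both cases,
\[
\E|Z_w|\le3\cdot2^{h-|h|/3}.
\]
For an integer vector $z$ indexed by the pieces, let $W(z)=\sum_w(1+|h(w)|)\,|z_w|$. Then
\[
\sum_ze^{-W(z)}=\prod_w\Big(1+\frac2{e^{1+|h(w)|}-1}\Big)\le\exp\Big(\sum_w2e^{-|h(w)|}\Big).
\]
Summing level by level with (b), we get
\[
\E W(Z)+\ln\sum_ze^{-W(z)}\le c\Lambda v/S<v/8 .
\]
By Jensen's inequality,
\[
\max_z\Pr[Z=z]\cdot\sum_ze^{-W(z)}\ \ge\ \E e^{-W(Z)}\ \ge\ e^{-\E W(Z)} .
\]
So more than an $e^{-v/8}$ fraction of the colorings share one value of $Z$. By Hoeffding's inequality, at most an $e^{-v/8}$ fraction lie within Hamming distance $v/4$ of any given coloring. Hence two colorings $\chi,\chi'$ have the same $Z$ and differ in more than $v/4$ places.

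\emph{The step.} Put $y_p=\rho_p(\chi_p-\chi'_p)/2$. The two values of each $X_w$ differ by less than $2$, so $|\langle w,y\rangle|\le2^{-|h(w)|/6}\sqrt S$. By (c), every member $f$ satisfies
\[
|\langle f,y\rangle|\le1+\sqrt S\sum_{h\in\Z}2^{-|h|/6}=O(\sqrt\Lambda).
\]
Both $x+y$ and $x-y$ are in $[0,1]^P$. Wherever $\chi_p\ne\chi'_p$, one of $x_p\pm y_p$ is $0$ or $1$. So one of the two signs fixes more than $v/8$ free coordinates, and we replace $y$ by $-y$ if needed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
Start from the constant vector $\theta$. While more than $N$ coordinates are free, make a move that preserves $\langle f,x\rangle$ for every member $f$. Then apply Lemma~\ref{lem:partial} until no coordinate is free. This takes $O(\log N)$ steps, and each changes every $\langle f,x\rangle$ by $O(\sqrt\Lambda)$. The final vector is the indicator of $T$.
\end{proof}

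\end{document}
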